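\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}

\title{Conditional neutrality and Markov record indices\\ in exchangeable random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griffiths and Span\`o showed that, given the record indices, the age-ordered frequencies $X_1,X_2,\ldots$ of an exchangeable Gibbs partition are neutral to the left: the ratios
$$\xi_r=X_{r+1}/(X_1+\cdots+X_{r+1}),\qquad r=1,2,\ldots$$
are independent. We prove a converse which assumes the vanishing of only one covariance. Take any exchangeable partition of $\N$ and any pair $j<l$. Then $\xi_j$ and $\xi_l$ are conditionally uncorrelated if and only if, on the event that there are more than $l$ blocks, the partition is a mixture of Gibbs partitions whose index is a function of the record indices. We list these mixtures. They need not be Gibbs, so the characterization stated by Griffiths and Span\`o has to be amended. We also determine: (i) the exchangeable partitions with Markov record indices; (ii) the partially exchangeable partitions that are conditionally neutral to the left; (iii) those whose number of blocks is a Markov chain, as asked by Nacu.
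\end{abstract}

\section{Introduction.}

Let $\Pi$ be an exchangeable random partition of $\N$, with restriction $\Pi_n$ to $[n]=\{1,\ldots,n\}$. Write $K_n$ for the number of blocks of $\Pi_n$ and $K=\lim K_n$. The least elements $1=i_1<i_2<\cdots$ of the blocks form the sequence $\bi$ of \emph{record indices}. The limiting proportion of integers in the block of $i_r$ is the $r$-th \emph{age-ordered frequency} $X_r$. For $r>K$ we put $i_r=\infty$ and $X_r=0$. Let
$$W_r=X_1+\cdots+X_r,\qquad W_\infty=\lim W_r,\qquad \xi_r=X_{r+1}/W_{r+1},$$
where $\xi_r$ is defined when $W_{r+1}>0$.

We call $\Pi$ a \emph{Gibbs partition of index} $\alpha\in(-\infty,1)$ if every partition of $[n]$ with block sizes $n_1,\ldots,n_k$ has probability
\begin{equation}\label{gibbs}
q(n_1,\ldots,n_k)=V_{n,k}\prod_{r=1}^k(1-\alpha)_{(n_r-1)},
\end{equation}
for some array $V$, where $a_{(n)}=a(a+1)\cdots(a+n-1)$. Two endpoints will be needed. Index $-\infty$ means that $q$ depends on $n$ and $k$ only. Index $1$ means that at most one block is not a singleton. (This is wider than the convention of \cite{GP}, where $\alpha=1$ gives only the partition into singletons.)

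By Gnedin and Pitman (\cite{GP}, Theorem 12), a Gibbs partition of index $\alpha<1$ is a mixture of the one-block partition, the partition into singletons, and the following extreme partitions of index $\alpha$:
\begin{itemize}
\item for $\alpha<0$, those with $m$ blocks, $2\le m<\infty$, whose frequencies in uniformly random order are symmetric Dirichlet with parameter $-\alpha$ (all equal if $\alpha=-\infty$);
\item for $\alpha=0$, Ewens' partitions, with $K_n\sim\theta\log n$ a.s., $0<\theta<\infty$;
\item for $0<\alpha<1$, Poisson--Kingman partitions with $K_n\sim tn^\alpha$ a.s., $0<t<\infty$.
\end{itemize}
For index $1$, Kingman's representation \cite{P06} shows that a.s.\ either $K=1$ or $\lim K_n/n>0$.

Griffiths and Span\`o \cite{GS}, extending work of Griffiths and Lessard \cite{GL} on Ewens' partitions, proved that under (\ref{gibbs}) the sequence $\bi$ is a Markov chain and that, given $\bi$, the $\xi_r$ with $r<K$ are independent, with laws
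\begin{equation}\label{beta}
\mathrm{Beta}(1-\alpha,\ i_{r+1}-r\alpha-1).
\end{equation}
Independence of the $\xi_r$ is called \emph{neutrality to the left}. In section 3.3 of \cite{GS} it is stated that, conversely, conditional neutrality to the left characterizes the Gibbs family among exchangeable partitions.

Our aim is to find the exact converse, and to see how little independence it requires. The main result is Proposition \ref{main} in section \ref{sec:ex}. It says that, for any one pair $j<l$, the condition
$$\mathrm{Cov}(\xi_j,\xi_l\mid\bi)=0$$
holds if and only if
\begin{itemize}
\item for each finite $m>l$, given $K=m$, the partition is Gibbs of some index $\alpha_m\in[-\infty,0)$, and
\item given $K=\infty$, it is a mixture over $\alpha\in[0,1]$ of Gibbs partitions of index $\alpha$.
\end{itemize}
The whole representation (\ref{beta}) then holds on $\{K>l\}$, with $\alpha$ a function of $\bi$. We assume no densities, and we allow $W_\infty<1$. On $\{K\le l\}$ nothing can be concluded, because $\xi_l=0$ there. The choice $(j,l)=(1,2)$ lists all exchangeable partitions that are conditionally neutral to the left. The list is strictly larger than the Gibbs family, even among partitions with infinitely many blocks and $W_\infty=1$ (Remark \ref{counter}).

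Section \ref{sec:rec} turns conditional covariances into identities for the law of $\bi$. In section \ref{sec:pe} we extend (\ref{beta}) to every partially exchangeable partition for which $(K_n)$ is a Markov chain, and describe all such partitions. For partitions of $\N$, this answers a question of Nacu (\cite{N06}, section 1). In section \ref{sec:markov} we prove the converse of the other half of the theorem of \cite{GS}: up to explicit exceptions, Markov record indices force an exchangeable partition to be Gibbs.

Among related results, Bloem-Reddy and Orbanz \cite{BO} extended (\ref{beta}) to urns with arbitrary record indices in which an old block of size $n_r$ is chosen with weight $n_r-\alpha$. For the converse they refer to \cite{GS}. Nacu \cite{N06} proved that only Ewens' partitions, among exchangeable ones, give $(K_n)$ independent increments. De Blasi et al.\ (\cite{DB}, Proposition 1; see also \cite{BBFT}) characterize Gibbs-type priors by asking that the probability of a new block, given all of $\Pi_n$, depend only on $n$ and $K_n$. From \cite{GS} we take the idea of combining the symmetry of $(X_1,\ldots,X_k)$ given $i_k=k$, which goes back to Pitman \cite{P96}, with a characterization of the Dirichlet law. The classical characterizations \cite{DR,F73,BW} assume independence, and we replace them by two lemmas on moments.

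\section{Partially exchangeable partitions and their record indices.}\label{sec:rec}

A random partition of $\N$ is \emph{partially exchangeable} if $\PP(\Pi_n=\pi)$ is a function $q(n_1,\ldots,n_k)$ of the block sizes of $\pi$, listed in order of least elements. We use Pitman's representation \cite{P95}. The frequencies $X=(X_r)$ exist a.s. Given $X$, and given $\Pi_n$ with $k$ blocks, the integer $n+1$ joins block $r\le k$ with probability $X_r$ and opens a new block with probability $1-W_k$. Any random nonnegative sequence $X$ with sum at most $1$ defines such a partition.

Let $\Sigma$ be the event that all blocks are singletons, and let
$$R_k=i_{k+1}-k-1$$
be the number of non-records before $i_{k+1}$. Thus $0=R_0\le R_1\le\cdots$, and $R_k=\infty$ exactly when $k\ge K$. The rule above shows that, almost surely, $K=\inf\{k:W_k=1\}$, that $W_k>0$ if $R_k\geq1$, that $\Sigma=\{W_\infty=0\}$, and that $R_k\to\infty$ off $\Sigma$. By the martingale law of large numbers $K_n/n\to1-W_\infty$, so $W_\infty$ is a function of $\bi$.

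\subsection{Conditioning on the late record indices.}

Let $\Delta_k=\{u\in[0,1]^k:u_1+\cdots+u_k=1\}$, and write $w_r$ for the sum of the first $r$ coordinates of a vector. A \emph{form} is a homogeneous polynomial. Two laws on $\Delta_k$ \emph{agree up to degree} $m\le\infty$ if they give the same integral to every polynomial of degree at most $m$. For finite $m$ it suffices to check forms of degree $m$. Put
$$C_k(m)=\{s\in\mathbb{Z}^{k-1}:0\le s_1\le\cdots\le s_{k-1}\le m\},\qquad
\phi_s=\prod_{r=1}^{k-1}w_r^{\,s_r-s_{r-1}},$$
with $s_0=0$ and $0^0=1$. Finally let
$$\HH_k=\sigma(K,R_k,R_{k+1},\ldots),\qquad \HH_\infty=\bigcap_k\HH_k,\qquad
\Omega_k=\{K\ge k,\ R_k\ge1\}\in\HH_k .$$
On $\Omega_k$ the point $U^{(k)}=(X_1,\ldots,X_k)/W_k$ of $\Delta_k$ is well defined.

\begin{lemma}\label{basic}
Let $\Pi$ be partially exchangeable. Then $c_k=\PP(i_k=k\mid\HH_k)$ is a.s.\ positive on $\Omega_k$. Define there an $\HH_k$-measurable random law $\nu_k$ on $\Delta_k$ by
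$$c_k\nu_k(f)=\E[f(U^{(k)})\,\I(i_k=k)\mid\HH_k].$$
The following hold a.s.\ on $\Omega_k$.

(i) For $s\in C_k(R_k)$ and bounded Borel $f$,
$$\E\big[f(U^{(k)})\,\I\big((R_1,\ldots,R_{k-1})=s\big)\mid\HH_k\big]=c_k\,\nu_k(f\phi_s).$$
Hence the law of $U^{(k)}$ given $\bi$ is $\phi_s\nu_k/\nu_k(\phi_s)$, with $s=(R_1,\ldots,R_{k-1})$.

(ii) If $\pi$ is a partition of $[n]$ with block sizes $n_1,\ldots,n_k$, then
$$\PP(\Pi_n=\pi\mid\HH_k)=c_k\,\I(R_k\ge n-k)\,\nu_k\Big(\prod_r u_r^{n_r-1}\Big).$$

(iii) If $K>k$, then $\nu_k(f)=\nu_{k+1}(f)/\nu_{k+1}(w_k^{R_k})$ for all forms $f$ of degree $R_k$ in $u_1,\ldots,u_k$.

(iv) If $\Pi$ is exchangeable, then $\nu_k$ is symmetric and $\nu_k(\phi_s)>0$ for every $s$.
\end{lemma}

\begin{proof}
Let $1\le m\le\infty$ and $s\in C_k(m)$. Given $X$, the event $\{(R_1,\ldots,R_{k-1})=s,\ R_k=m\}$ has probability
$$\prod_{r<k}W_r^{\,s_r-s_{r-1}}(1-W_r)\ \cdot\ W_k^{\,m-s_{k-1}}(1-W_k),$$
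where for $m=\infty$ the last two factors are replaced by $\I(W_k=1)$. This is $\phi_s(U^{(k)})$ times its value at $s=0$. Given $X$ and this event, the law of the later record indices does not depend on $s$. So, for every $H\in\HH_k$ contained in $\Omega_k\cap\{R_k\ge s_{k-1}\}$,
$$\E[f(U^{(k)});\ (R_1,\ldots,R_{k-1})=s,\ H]=\E[(f\phi_s)(U^{(k)});\ i_k=k,\ H].$$
Taking $f=1$, restricting to $\{c_k=0\}$ and summing over $s$ shows that $c_k>0$ a.s.\ on $\Omega_k$. Part (i) follows. Part (ii) is proved in the same way, since given $X$ the probability of $\{\Pi_n=\pi,\ R_k=m\}$, for $m\ge n-k$, is $\prod_r(X_r/W_k)^{n_r-1}$ times that of $\{i_k=k,\ R_k=m\}$.

For (iii), let $f$ be a form of degree $n\ge1$. Part (i) at level $k+1$, with $s=(0,\ldots,0,n)$, gives
$$\E[f(U^{(k)})\,\I(i_k=k,R_k=n)\mid\HH_{k+1}]=c_{k+1}\nu_{k+1}(f)$$
on $\Omega_{k+1}\cap\{R_{k+1}\ge n\}$. Divide by the same identity for $f=w_k^n$, and recall that $\HH_k$ is generated by $\HH_{k+1}$ and $R_k$.

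For (iv), a permutation of $[k]$, acting on $\Pi$, preserves the event $\{i_k=k\}$. On that event it fixes $\bi$ and permutes $X_1,\ldots,X_k$. Thus $\nu_k$ is symmetric, and $\nu_k(\phi_s)\ge\nu_k(u_1^{s_{k-1}})>0$.
\end{proof}

By (ii), $\Pi$ remains partially exchangeable given $\HH_\infty$. We shall often use the following elementary fact, valid for any $\sigma$-field $\HH$:
\begin{equation}\label{transfer}
\begin{gathered}
\text{an $\HH$-measurable statement which holds a.s.\ on an event $B$}\\
\text{holds a.s.\ on $\{\PP(B\mid\HH)>0\}$.}
\end{gathered}
\end{equation}

\subsection{Neutrality and conditional covariances.}

\begin{definition}
(i) $\Pi$ is \emph{conditionally neutral to the left} (conditionally NTL) if, given $\bi$,
\begin{equation}\label{ntl}
(X_r)_{r\ge1}\overset{d}{=}\Big(W_\infty\,\zeta_{r-1}\prod_{p\ge r}(1-\zeta_p)\Big)_{r\ge1},
\end{equation}
where $\zeta_0=1$ and $\zeta_1,\zeta_2,\ldots$ are independent, with laws on $[0,1]$ that may depend on $\bi$.

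(ii) For $1\le j<l$, we say that $\Pi$ has \emph{property} $Z(j,l)$ if $\mathrm{Cov}(\xi_j,\xi_l\mid\bi)=0$ a.s.\ on $\{i_{j+2}>j+2\}$.
\end{definition}

When $X_1>0$ a.s., (\ref{ntl}) says just that the $\xi_r$ are conditionally independent, as in \cite{GS}. The event in (ii) ensures that $W_{j+1}>0$, so both ratios are defined. Write $F_k(s)=\nu_k(\phi_s)$, and let $e_r$ be the $r$-th unit vector.

\begin{lemma}\label{cov}
Let $\Pi$ be partially exchangeable.

(i) If $\Pi$ is conditionally NTL, it has property $Z(j,l)$ for all $j<l$.

(ii) If $Z(j,l)$ holds and $k>l$, then a.s.\ on $\Omega_k$ the function $F=F_k$ satisfies, with $m=R_k$,
\begin{equation}\label{minor}
F(s)F(s+e_j+e_l)=F(s+e_j)F(s+e_l)\qquad\text{whenever } s,\ s+e_j,\ s+e_l\in C_k(m).
\end{equation}
\end{lemma}

\begin{proof}
(i) In (\ref{ntl}) the partial sums are $W_\infty\prod_{p\ge r}(1-\zeta_p)$. So if $W_{j+1}>0$ a.s.\ given $\bi$, then $(\xi_j,\xi_l)$ has the conditional law of $(\zeta_j,\zeta_l)$.

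(ii) Adding $e_r$ to $s$ multiplies $\phi_s$ by $w_r/w_{r+1}\le1$. If $F(s)=0$, all four terms therefore vanish. Otherwise the value $(R_1,\ldots,R_{k-1})=s$ has positive probability given $\HH_k$. It implies $i_{j+2}>j+2$, because $s_{j+1}>s_j$. At this value, by Lemma \ref{basic}(i), the conditional means of $1-\xi_j$, of $1-\xi_l$ and of their product are $F(s+e_j)/F(s)$, $F(s+e_l)/F(s)$ and $F(s+e_j+e_l)/F(s)$. Now use (\ref{transfer}).
\end{proof}

\section{Conditional neutrality in partially exchangeable partitions.}\label{sec:pe}

Let $\gamma=(\gamma_1,\gamma_2,\ldots)$ be laws on $[0,1]$, with moments $g_r(m)=\int y^m\gamma_r(dy)$. Take independent $\eta_r\sim\gamma_r$, and let $\sigma_k$ be the law of the point of $\Delta_k$ with partial sums $w_r=\eta_r\cdots\eta_{k-1}$. Then
\begin{equation}\label{sigma}
\sigma_k(\phi_s)=\prod_{r<k}g_r(s_r),\qquad \sigma_{k+1}(f)=g_k(m)\,\sigma_k(f)
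\end{equation}
for every form $f$ of degree $m$ in $u_1,\ldots,u_k$. Write $S_r=n_1+\cdots+n_r$.

\begin{proposition}\label{pemarkov}
The block count $(K_n)$ of a partially exchangeable partition of $\N$ is a Markov chain if and only if
\begin{equation}\label{product}
q(n_1,\ldots,n_k)=v_{n,k}\,\sigma_k\Big(\prod_ru_r^{n_r-1}\Big)
=v_{n,k}\prod_{r<k}\int y^{S_r-r}(1-y)^{n_{r+1}-1}\gamma_r(dy)
\end{equation}
for some $\gamma$ and some nonnegative solution $v$ of
\begin{equation}\label{rec}
v_{1,1}=1,\qquad v_{n,k}=v_{n+1,k}+g_k(n-k)\,v_{n+1,k+1}.
\end{equation}
Every such pair $(\gamma,v)$ defines a partition. This partition is conditionally NTL: in (\ref{ntl}), $1-\zeta_r$ has law $y^{R_r}\gamma_r(dy)/g_r(R_r)$ for $r<K$, and $\zeta_r=0$ for $r\ge K$.
\end{proposition}

\begin{proof}
By (\ref{sigma}), the recursion (\ref{rec}) is exactly the condition that the laws (\ref{product}) be consistent in $n$. Define finite measures $G_k$ by
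$$G_k(f)=\E\Big[f(X_1,\ldots,X_k)\prod_{r<k}(1-W_r)\Big].$$
Then (\ref{product}) says that, for all $k$ and $m$,
\begin{equation}\label{polar}
G_k(f)=v_{k+m,k}\,\sigma_k(f)\qquad\text{for all forms $f$ of degree $m$.}
\end{equation}
A path $(K_1,\ldots,K_n)$ ending at $k$ is specified by $s=(R_1,\ldots,R_{k-1})\in C_k(m)$, where $m=n-k$. Its probability is $G_k(\phi_sw_k^{m-s_{k-1}})$. The forms appearing here are the monomials of degree $m$ in $w_1,\ldots,w_k$, so they span all forms of degree $m$. (This is the inversion found by Nacu \cite{N06}.)

If (\ref{polar}) holds, the path has probability $v_{n,k}\prod_{r<k}g_r(s_r)$. The conditional probability that $K_{n+1}=k$ is then $v_{n+1,k}/v_{n,k}$, so $(K_n)$ is Markov.

Conversely, suppose that $(K_n)$ is Markov. Let $v_{n,k}=G_k(w_k^{n-k})$, the probability of the path $s=0$. The chance of no new block in the next $d$ steps is the same after all paths ending at $K_n=k$. Hence
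$$v_{n,k}\,G_k(fw_k^d)=v_{n+d,k}\,G_k(f)$$
for all forms $f$ of degree $n-k$. If $v_{k+1,k}>0$, then $v_{n,k}>0$ for all $n\ge k$. In this case let $\rho_k$ be a weak limit point, as $d\to\infty$, of the law of $x/w_k$ under $w_k^dG_k(dx)/v_{k+d,k}$. By the last display, (\ref{polar}) holds with $\rho_k$ in place of $\sigma_k$. If $v_{k+1,k}=0$, then $G_k$ is carried by the origin and any law $\rho_k$ on $\Delta_k$ will do.

Let $\gamma_k$ be the law of $w_k$ under $\rho_{k+1}$. We prove (\ref{polar}) by induction on $k$, the case $k=1$ being trivial. At level $k+1$ there is nothing to prove if $v_{k+2,k+1}=0$. Otherwise, for a form $f$ of degree $m$ in the first $k$ variables,
$$v_{k+1+m,k+1}\,\rho_{k+1}(f)=G_{k+1}(f)=G_k(f(1-w_k))=(v_{k+m,k}-v_{k+m+1,k})\,\sigma_k(f).$$
Comparison with $f=w_k^m$ gives $\rho_{k+1}(f)=g_k(m)\sigma_k(f)=\sigma_{k+1}(f)$. These forms span the polynomials on $\Delta_{k+1}$, so $\rho_{k+1}=\sigma_{k+1}$.

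It remains to derive (\ref{ntl}) from (\ref{polar}). Let $f$ be a monomial of degree $m$ in the first $k$ variables, and let $p\ge k$. By (\ref{polar}) and the independence of the $\eta_r$,
$$G_p(fh)=\sigma_k(f)\,G_p(w_k^mh)$$
for all monomials $h$ in $w_k,\ldots,w_p$. The same then holds for all nonnegative Borel functions $h$ of these variables. Let $B$ be the event that $(K_1,\ldots,K_n)$ follows a given path with $K_k=K_{k+1}=k$ and $K_n=p$. Let $t_r$ be the number of its steps from $r$ to $r$, so $t_k\ge1$. The choice $h=\I(w_k>0)\,w_k^{-m}\prod_{r=k}^pw_r^{t_r}$ gives
$$\E[f(U^{(k)});B]=\sigma_k(f)\PP(B).$$
These events form a $\pi$-system generating $\sigma(\bi)$ on $\Omega_k\cap\{i_k=k\}$. Hence $\nu_k=\sigma_k$ a.s.\ on $\Omega_k$. Since $\phi_s=\prod_r\eta_r^{s_r}$, Lemma \ref{basic}(i) shows that, given $\bi$,
$$U^{(k)}\overset{d}{=}\Big(\zeta_{r-1}\prod_{p=r}^{k-1}(1-\zeta_p)\Big)_{r\le k}\qquad\text{on }\Omega_k,$$
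with independent $\zeta_r$ as stated. Off $\Sigma$, take $k=K$ if $K$ is finite, and let $k\to\infty$ otherwise. On $\Sigma$ both sides of (\ref{ntl}) vanish.
\end{proof}

All conditionally NTL partitions are obtained from these by letting $(\gamma,v)$ depend on the tail of the record sequence.

\begin{proposition}\label{pentl}
For a partially exchangeable partition of $\N$ the following are equivalent:

(a) $\Pi$ is conditionally NTL;

(b) $Z(j,l)$ holds for all $j<l$;

(c) given $\HH_\infty$, the law of $\Pi$ is a.s.\ of the form (\ref{product}).
\end{proposition}

\begin{proof}
Lemma \ref{cov} gives (a)$\Rightarrow$(b). Proposition \ref{pemarkov} gives (c)$\Rightarrow$(a), since $\HH_\infty\subset\sigma(\bi)$.

Assume (b) and work on $\Omega_k$. Let $s$ and $s+e_j$ lie in $C_k(R_k)$, with $F_k(s)>0$. Lower the coordinates other than $s_j$ by unit steps, from left to right, until $s$ becomes $(0,\ldots,0,s_j,s_j+1,\ldots,s_j+1)$. Throughout, $s$ and $s+e_j$ stay in $C_k(R_k)$ and $F_k(s)$ stays positive. By (\ref{minor}) the ratio $F_k(s+e_j)/F_k(s)$ does not change. Thus $F_k(s+e_j)=\lambda_j(s_j)F_k(s)$ for some function $\lambda_j$, and this is also true when $F_k(s)=0$. It follows that
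$$F_k(s)=\prod_{r<k}\ \prod_{0\le b<s_r}\lambda_r(b).$$
By Lemma \ref{basic}(i), given $\HH_k$, the probability of each admissible path $(K_n)_{n\ge1}$ is proportional to a product of weights attached to its first $k-1$ jumps. So $(K_n)$ is Markov given $\HH_k$ on $\Omega_k$.

The same is true off $\Omega_k$. If $R_k=0$ the path is determined. On $\{K=m\}$ with $m<k$, conditioning on $\HH_k$ is the same as conditioning on $\HH_m$, and $\Omega_m$ occurs. The Markov property consists of countably many polynomial identities between cylinder probabilities, so by reverse martingale convergence it holds given $\HH_\infty$. Proposition \ref{pemarkov} now gives (c).
\end{proof}

\section{Exchangeable partitions with one vanishing conditional covariance.}\label{sec:ex}

For $0<a<\infty$ let $\D_{k,a}$ be the symmetric Dirichlet law on $\Delta_k$ with parameter $a$. Let $\D_{k,0}$ be the uniform law on the vertices, and $\D_{k,\infty}$ the unit mass at the centre. Then $\D_{k,a}$ is the law $\sigma_k$ obtained from $\gamma_r=\mathrm{Beta}(ra,a)$. This is to be read as the Bernoulli law with mean $r/(r+1)$ if $a=0$, and as the unit mass at $r/(r+1)$ if $a=\infty$.

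For every $\alpha\in[-\infty,1]$, a partition is Gibbs of index $\alpha$ exactly when (\ref{product}) holds with $\sigma_k=\D_{k,1-\alpha}$. Proposition \ref{pemarkov} therefore contains (\ref{beta}), and gives its meaning at the endpoints. For $r<K$ and $\alpha=-\infty$, we have $\zeta_r=1/(r+1)$. For $\alpha=1$, $\zeta_r$ is Bernoulli with mean $\I(i_{r+1}=r+1)/(r+1)$.

\subsection{Two moment characterizations of the symmetric Dirichlet law.}

\begin{lemma}\label{key}
Let $1\le j\le k-2$ and $2\le m\le\infty$. Let $\nu$ be a symmetric law on $\Delta_k$ such that $F(s)=\nu(\phi_s)$ satisfies (\ref{minor}) with $l=k-1$. Then $\nu$ agrees with $\D_{k,a}$ up to degree $m$, where $a\in[0,\infty]$ is defined by
\begin{equation}\label{a}
\frac{\nu(u_1u_2)}{\nu(u_1^2)}=\frac{a}{a+1}.
\end{equation}
\end{lemma}

\begin{proof}
The ratio in (\ref{a}) lies in $[0,1]$ by symmetry and the Cauchy--Schwarz inequality. If it is $0$, then $\nu$ is carried by the vertices. If it is $1$, then $\nu((u_1-u_2)^2)=0$ and $\nu$ is carried by the centre. So assume $0<a<\infty$, and put $\delta=\nu-\D_{k,a}$. By symmetry, (\ref{a}) and the relation $\sum u_r=1$, the measure $\delta$ annihilates polynomials of degree at most $2$. Let $3\le n\le m$ and suppose that it annihilates those of degree less than $n$.

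Let $P$ be a monomial of degree $n-2$ in $w_1,\ldots,w_{k-1}$, with total degree $b$ in $w_1,\ldots,w_j$. With $\phi_s=Pw_{j+1}$, the hypothesis reads
$$\nu(Pw_{j+1})\,\nu(Pw_jw_{k-1})=\nu(Pw_j)\,\nu(Pw_{j+1}w_{k-1}).$$
By (\ref{sigma}), $\D_{k,a}$ satisfies the same identity. The factors of degree $n-1$ are positive and are the same for both laws, with
$$\frac{\nu(Pw_j)}{\nu(Pw_{j+1})}=\beta_b:=\frac{ja+b}{(j+1)a+b}.$$
Subtract the two identities and use $w_{k-1}=1-u_k$ to get the linear relation
\begin{equation}\label{lin}
\delta\big(P\,(w_j-\beta_bw_{j+1})\,u_k\big)=0.
\end{equation}
By linearity and the induction hypothesis, (\ref{lin}) holds whenever $P$ is the product of a form of degree $b$ in $u_1,\ldots,u_j$ and a polynomial of degree at most $n-2-b$ in $w_{j+1},u_{j+2},\ldots,u_k$.

Fix a monomial $Q$ in $u_{j+2},\ldots,u_k$, divisible by $u_k$, of degree $n-d$ with $d\ge0$. For a form $f$ of degree $b\le d$ in $u_1,\ldots,u_{j+1}$, put
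$$\Lambda(f)=\delta(f\,w_{j+1}^{d-b}\,Q).$$
The functional $\Lambda$ is symmetric in these $j+1$ variables, and $\Lambda(fw_{j+1})=\Lambda(f)$ for $b<d$. Suppose that $f$ does not involve $u_{j+1}$. Then (\ref{lin}) gives $\Lambda(fw_j)=\beta_b\Lambda(f)$ for $b<d$. By iteration, $\Lambda(fw_j^p)=\Lambda(f)\,\E(Y^p)$ for $b+p\le d$, where $Y\sim\mathrm{Beta}(ja+b,a)$. Expanding $u_{j+1}^p=(w_{j+1}-w_j)^p$, we find
$$\Lambda(fu_{j+1}^p)=\Lambda(f)\,\E[(1-Y)^p]=\Lambda(f)\,\frac{a_{(p)}}{((j+1)a+b)_{(p)}}.$$
By symmetry we may remove each variable in turn. So, if $n_1+\cdots+n_{j+1}=d$,
\begin{equation}\label{local}
\delta\big(u_1^{n_1}\cdots u_{j+1}^{n_{j+1}}Q\big)=\frac{\Lambda(1)}{((j+1)a)_{(d)}}\prod_{r\le j+1}a_{(n_r)}.
\end{equation}

For nonnegative integers $n_1,\ldots,n_k$ with sum $n$, let
$$h(n_1,\ldots,n_k)=\delta\Big(\prod_ru_r^{n_r}\Big)\Big/\prod_ra_{(n_r)}.$$
This function is symmetric. By (\ref{local}), it is unchanged when units are moved between two coordinates, provided that some third coordinate is positive. Up to order, any vector with at least two positive coordinates can be brought by such moves to the form $(p,n-p,0,\ldots,0)$ with $0<p<n$. It can then be moved to $(p,n-p-1,1,0,\ldots,0)$, and then to $(n-1,0,1,0,\ldots,0)$. Hence $h$ takes a single value $c$ on all such vectors. Since $n\ge3$,
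$$0=\delta(u_1^{n-2}u_2)=\sum_{r=1}^k\delta(u_1^{n-2}u_2u_r)=c\,a_{(n-2)}\,a\,(ka+n-1),$$
so $c=0$. Finally $\delta(u_1^n)=\sum_r\delta(u_1^{n-1}u_r)=\delta(u_1^{n-1})=0$. Thus $\delta$ annihilates all monomials of degree $n$.
\end{proof}

The next lemma raises the dimension. Its hypothesis lets the Dirichlet parameter vary with the degree, because the parameter found for $\nu_k$ could a priori depend on $R_k$.

\begin{lemma}\label{ext}
Let $k\ge3$ and $2\le m\le\infty$, and let $\nu$ be a symmetric law on $\Delta_{k+1}$. Suppose that for each integer $2\le n\le m$ there is $a_n\in[0,\infty]$ such that
\begin{equation}\label{slice}
\nu(f)=\nu(w_k^n)\,\D_{k,a_n}(f)\qquad\text{for all forms $f$ of degree $n$ in $u_1,\ldots,u_k$.}
\end{equation}
Then all $a_n$ equal the number $a$ of (\ref{a}), and $\nu$ agrees with $\D_{k+1,a}$ up to degree $m$.
\end{lemma}

\begin{proof}
Clearly $a_2=a$. Let $2\le n<m$, and let $f$ be a form of degree $n$ in $u_1,u_2$. Since $k\ge3$, symmetry gives
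$$\nu(f)=\nu(f(w_k+u_{k+1}))=\nu(f(w_k+u_k)).$$
Apply (\ref{slice}) in degree $n$ on the left and in degree $n+1$ on the right. By (\ref{sigma}), $\D_{k,a_{n+1}}(f(1+u_k))$ is $\D_{k,a_{n+1}}(f)$ times a positive constant not depending on $f$. Dividing the identity for $f=u_1^{n-1}u_2$ by that for $f=u_1^n$ therefore gives
$$\frac{a_n}{a_n+n-1}=\frac{a_{n+1}}{a_{n+1}+n-1},$$
where a ratio is $1$ if its parameter is infinite. So $a_{n+1}=a_n$.

Now (\ref{slice}) holds with parameter $a$ in all degrees up to $m$, the degrees $0$ and $1$ following from symmetry. Hence, for $s\in C_{k+1}(m)$,
$$\nu(\phi_s)=\nu(w_k^{s_k})\prod_{r<k}g_r(s_r),$$
where $g_r$ is the moment sequence of $\mathrm{Beta}(ra,a)$. A product of this kind satisfies (\ref{minor}) for every pair, so Lemma \ref{key} applies on $\Delta_{k+1}$.
\end{proof}

\subsection{The classification.}

\begin{lemma}\label{prop}
Let $\Pi$ be exchangeable and $j<l$. Suppose that $F_{l+1}$ satisfies (\ref{minor}), with $m=R_{l+1}$, a.s.\ on $\Omega_{l+1}$. Put $\Omega=\{K>l\}\setminus\Sigma$. Then there is an $\HH_\infty$-measurable $A\in[0,\infty]$ such that, for every $k\ge1$, a.s.\ on $\Omega\cap\Omega_k$, the law $\nu_k$ agrees with $\D_{k,A}$ up to degree $R_k$.
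\end{lemma}

\begin{proof}
For $k\ge l+1$, define $A_k$ on $\Omega_k$ by applying (\ref{a}) to $\nu_k$. We show by induction that $\nu_k$ agrees with $\D_{k,A_k}$ up to degree $R_k$. When $R_k=1$ this follows from symmetry. The case $k=l+1$ is Lemma \ref{key}.

Assume the claim for $k$, and fix $n\ge2$. Consider the $\HH_{k+1}$-measurable statement that $\nu_{k+1}$ satisfies (\ref{slice}) for some $a_n$. By Lemma \ref{basic}(iii) it holds a.s.\ on $\{K>k,\ R_k=n\}$, with $a_n=A_k$. By Lemma \ref{basic}(i) and (iv), this event has positive probability given $\HH_{k+1}$ on $\{K>k,\ R_{k+1}\ge n\}$. So by (\ref{transfer}) the statement holds a.s.\ on the latter event. Lemma \ref{ext}, with $m=R_{k+1}$, gives the claim for $k+1$. It also gives $A_{k+1}=A_k$ a.s.\ on $\{K>k,\ R_k\ge2\}$.

On $\Omega$ put $A=A_K$ if $K$ is finite, and $A=\limsup_kA_k$ otherwise. In the second case $R_k\to\infty$, so $A_k=A$ for all large $k$, almost surely. Put $A=0$ off $\Omega$. Then $A$ is $\HH_\infty$-measurable, since $A_m$ is constant on $\{K=m\}$. The assertion of the lemma holds for $k=K$ in the first case and for all large $k$ in the second. It passes from $k+1$ to $k$ by Lemma \ref{basic}(iii) and (\ref{sigma}), because $R_k\le R_{k+1}$.
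\end{proof}

We can now prove the main result. Statements conditional on an event of probability zero are regarded as true.

\begin{proposition}\label{main}
Let $\Pi$ be any exchangeable partition of $\N$, and fix $1\le j<l$. The following are equivalent.

(a) $\xi_j$ and $\xi_l$ are conditionally uncorrelated given the record indices, that is, $Z(j,l)$ holds.

(b) Given $K>l$, the partition $\Pi$ is conditionally NTL.

(c) For each finite $m>l$, given $K=m$, the frequencies in uniformly random order have law $\D_{m,-\alpha_m}$ for some $\alpha_m\in[-\infty,0)$. Given $K=\infty$, the partition is a mixture over $\alpha\in[0,1]$ of Gibbs partitions of index $\alpha$.

\noindent If $l\ge j+2$, they are also equivalent to:

(d) Given $K>l$, the indices $i_{j+1}$ and $i_{l+1}$ are conditionally independent given all the other record indices.

\noindent When these conditions hold, on $\{K>l\}$ the variables $\zeta_r$, $r<K$, in (\ref{ntl}) can be taken to have the laws (\ref{beta}), with
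\begin{equation}\label{index}
\alpha=\alpha_K\quad\text{if }K<\infty,\qquad\qquad \alpha=\lim_{n\to\infty}\frac{\log K_n}{\log n}\quad\text{if }K=\infty.
\end{equation}
\end{proposition}

\begin{remark}\label{counter}
An exchangeable partition with at most two blocks is always conditionally NTL. So the conditionally NTL exchangeable partitions are exactly those satisfying (c) with $l=2$.

In particular, the converse stated in section 3.3 of \cite{GS} needs an extra hypothesis. Take the equal mixture of the two-parameter partitions with $(\alpha,\theta)=(0,1)$ and $(1/2,1)$, for which $V_{n,k}=\prod_{r<k}(1+r\alpha)/n!$. It satisfies (c), but
$$\frac{q(3,1)}{q(2,2)}=\frac{25}{11}\ne\frac{17}{7}=\frac{q(3,1,1)}{q(2,2,1)},$$
so it is not Gibbs. The argument in \cite{GS} passes from conditioning on all of $\bi$ to conditioning on finitely many record indices, and independence can be lost in that step. Proposition \ref{regress} below gives a condition under which the conclusion of \cite{GS} does hold.
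\end{remark}

\begin{proof}[Proof of Proposition \ref{main}]
(a)$\Rightarrow$(c). By Lemma \ref{cov}(ii), the hypothesis of Lemma \ref{prop} holds. Insert its conclusion into Lemma \ref{basic}(ii), and condition on $\HH_\infty$. On $\Omega$ we obtain
$$\PP(\Pi_n=\pi\mid\HH_\infty)=v_{n,k}\,\D_{k,A}\Big(\prod_ru_r^{n_r-1}\Big),\qquad v_{n,k}=\PP(i_k=k,\ R_k\ge n-k\mid\HH_\infty).$$
Thus, given $\HH_\infty$, the partition is Gibbs of index $1-A$ on $\Omega$. Both $K$ and $\Sigma$ are $\HH_\infty$-measurable, and $A$ is constant on $\{K=m\}$. By the description recalled in the introduction, a Gibbs partition with exactly $m\ge3$ blocks has negative index and the stated frequencies. A Gibbs partition with infinitely many blocks, not all singletons, has index in $[0,1]$. On $\Sigma$ we may take index $1$. This proves (c).

(c)$\Rightarrow$(b). Given $K>l$, the partition is a mixture of Gibbs partitions, in which we assign index $1$ to the partition into singletons. By the growth rates of $K_n$ recalled in the introduction, the index is then a.s.\ given by (\ref{index}), and so is a function of $\bi$. Conditioning on $\bi$ is therefore the same as conditioning first on the index and then on $\bi$. Proposition \ref{pemarkov} gives (b), with the laws (\ref{beta}).

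(b)$\Rightarrow$(a). On $\{K>l\}$ use Lemma \ref{cov}(i). On $\{K\le l\}$ we have $\xi_l=0$.

Finally let $l\ge j+2$. On $\Omega_{l+1}$, given the other record indices, $(R_j,R_l)$ ranges over the integer points of the rectangle $[R_{j-1},R_{j+1}]\times[R_{l-1},R_{l+1}]$. By Lemma \ref{basic}(i) and (iv), its probabilities are positive and proportional to $F_{l+1}$. On the rest of $\{K>l\}$ it equals $(0,0)$. So (d) is equivalent to the hypothesis of Lemma \ref{prop}, which follows from (a) and implies (c), as we have seen.
\end{proof}

Two examples show that the remaining hypotheses are needed.

\begin{remark}
Without exchangeability, no pair can be omitted from Proposition \ref{pentl}(b). Let $W_{l+1}=1$, let $\xi_j=\xi_l$ be uniform on $\{1/3,2/3\}$, and let $\xi_r=1/2$ for the other $r\le l$. The resulting partially exchangeable partition has property $Z$ for every pair except $(j,l)$.
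\end{remark}

\begin{remark}
Conditioning on finitely many record indices is not enough. Fix $k\ge3$ and put $m=2k+2$. On $\Delta_m$, let $h$ be the average over all permutations of the coordinates of
$$\prod_{r=1}^{k+1}\cos\frac{2\pi u_{2r}}{u_{2r-1}+u_{2r}}.$$
Under $\D_{m,1}$, the ratio $u_{2r}/(u_{2r-1}+u_{2r})$ is uniform and independent of the other $m-2$ coordinates. Any $k$ coordinates miss one of the $k+1$ pairs. So the symmetric law $(1+h)\D_{m,1}$ has the same $k$-dimensional marginals as $\D_{m,1}$. It is not a Dirichlet law, since $h\neq0$ near the centre. In the partition obtained by sampling from it, $(X_1,\ldots,X_k,i_1,\ldots,i_{k+1})$ has the same law as in a Gibbs partition of index $-1$. Hence $\xi_1,\ldots,\xi_{k-1}$ are independent with laws (\ref{beta}) given $i_1,\ldots,i_{k+1}$, although Proposition \ref{main}(c) fails for every $l<m$.
\end{remark}

\section{Markov record indices and Gibbs partitions.}\label{sec:markov}

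We now give conditions which make the index non-random. Call $\Pi$ \emph{$m$-degenerate} if a.s.\ it has at most $m$ blocks or consists of singletons. For exchangeable $\Pi$ and every integer $n\ge0$,
\begin{equation}\label{pos}
\PP(R_2=n\mid\HH_\infty)>0\qquad\text{a.s.\ on }\{K\ge3\}\setminus\Sigma.
\end{equation}
Indeed, by Lemma \ref{basic}(i) and (iv), $\PP(R_2=n\mid\HH_k)>0$ on $\Omega_k\cap\{R_k\ge n\}$ for $k\ge3$. These events cover $\{K\ge3\}\setminus\Sigma$, so every $\HH_\infty$-measurable subset of it with positive probability meets $\{R_2=n\}$ with positive probability.

\begin{proposition}\label{regress}
For an exchangeable partition of $\N$ the following are equivalent:

(a) on $\{i_3>3\}$, the regression $\E(\xi_1\mid\bi)$ is a.s.\ a function of $i_2$ alone;

(b) $(K_n)$ is a Markov chain;

(c) $\Pi$ is Gibbs of some index $\alpha\in[-\infty,1]$, or is $2$-degenerate.
\end{proposition}

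\begin{remark}
Apart from the exceptional cases, the equivalence of (b) and (c) can also be obtained by combining Nacu's inversion \cite{N06} with Proposition 1 of \cite{DB}. The point here is that the single regression in (a) is enough.
\end{remark}

\begin{proof}
Proposition \ref{pemarkov} gives (b)$\Rightarrow$(a), and also (c)$\Rightarrow$(b) for Gibbs partitions. For a $2$-degenerate partition, the values $K_n=1$ and $K_n=n$ determine the past and any other value determines the future, so (b) holds.

Assume (a). By Lemma \ref{basic}(i), on $\Omega_2\cap\{R_1=s\}$ we have $\E(1-\xi_1\mid\bi)=F_2(s+1)/F_2(s)$. By Lemma \ref{basic}(iv) and (\ref{transfer}), there is therefore a non-random function $g$ such that
\begin{equation}\label{det}
F_2(s)=\nu_2(u_1^s)=g(s)\qquad\text{for all integers $0\le s\le R_2$, a.s.\ on }\Omega_2.
\end{equation}
We deduce (c) from (\ref{det}) alone. By Lemma \ref{basic}(i), $\PP(R_1=s\mid\HH_2)=g(s)\PP(R_1=0\mid\HH_2)$ for $s\le R_2$. Restricting to $\{R_2=s_2\}$ and conditioning on $\HH_3$ gives
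$$F_3(s_1,s_2)=g(s_1)F_3(0,s_2).$$
So Lemma \ref{prop} applies with $(j,l)=(1,2)$. Suppose that $\Pi$ is not $2$-degenerate, that is, $\PP(\Omega)>0$. We have $g(s)=\D_{2,A}(u_1^s)$ a.s.\ on $\Omega\cap\{R_2=s\}$, hence a.s.\ on $\Omega$ by (\ref{pos}) and (\ref{transfer}). The case $s=2$ shows that $A$ is a constant $a$ on $\Omega$. Then (\ref{det}) gives $\nu_2=\D_{2,a}$ on $\{K=2\}$ as well. Thus, for every $k$, the law $\nu_k$ agrees with $\D_{k,a}$ up to degree $R_k$ a.s.\ on all of $\Omega_k$. Taking expectations in Lemma \ref{basic}(ii) shows that $\Pi$ is Gibbs of index $1-a$.
\end{proof}

The Markov property of $\bi$ is weaker than that of $(K_n)$, as it lets the chance of a new block depend on the time since the last record. We regard $\bi$ as a sequence in $\N\cup\{\infty\}$.

\begin{proposition}\label{records}
For an exchangeable partition of $\N$ the following are equivalent:

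(a) $i_2$ and $(i_4,i_5,\ldots)$ are conditionally independent given $i_3$;

(b) the record indices form a Markov chain;

(c) given $K\ge3$ the partition is Gibbs of some index $\alpha\in[-\infty,1]$, or $\Pi$ is $3$-degenerate.
\end{proposition}

\begin{proof}
Clearly (b) implies (a). Assume (c). We must show that the past and the future of $\bi$ are independent given $i_k=n$. This is trivial if $k\le2$ or $n=\infty$, so let $k\ge3$ and $n<\infty$. In the $3$-degenerate case, $n=k$ determines the past and $n>k$ determines the future. In the other case, $\{i_k=n\}=\{K_{n-1}=k-1,\ K_n=k\}$ is contained in $\{K\ge3\}$, and given $K\ge3$ the sequence $(K_n)$ is Markov. So (b) holds.

Now assume (a), and suppose that $\Pi$ is not $3$-degenerate. Conditioning on $\{K\ge3\}=\{i_3<\infty\}$ preserves exchangeability and (a), so we may suppose that $K\ge3$ a.s. By (a), the law of $R_1$ given $\HH_2$ depends only on $R_2$. Hence $F_2(s)=g(s,R_2)$ for $s\le R_2$, where $g$ is non-random and $g(0,\cdot)=1$. Conditioning on $\HH_4$ as in the preceding proof, we find
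$$F_4(s_1,s_2,s_3)=g(s_1,s_2)\,F_4(0,s_2,s_3).$$
This gives (\ref{minor}) for $(j,l)=(1,3)$. So Lemma \ref{prop} applies, and $\Omega=\{K>3\}\setminus\Sigma$ has positive probability. For $s\le n$ we obtain $g(s,n)=\D_{2,A}(u_1^s)$ a.s.\ on $\Omega\cap\{R_2=n\}$, hence a.s.\ on $\Omega$ by (\ref{pos}) and (\ref{transfer}). Therefore $g(s,n)$ does not depend on $n\ge s$. This is (\ref{det}). Since $\Pi$ is not $2$-degenerate, the preceding proof shows that it is Gibbs.
\end{proof}

\end{document}
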